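\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

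\begin{document}
\title[The inverse problem for Iwasawa modules]{On the inverse problem for Iwasawa modules of global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R23 (Primary); 11R58, 14H30 (Secondary)}
\keywords{Iwasawa theory, function fields, class groups, inverse problems, Artin--Schreier extensions}

\begin{abstract}
We determine, up to isomorphism, the finitely generated $\Lambda$-modules which are inverse limits of $p$-class groups in $\Zp$-extensions of global function fields. Nothing is assumed about $p$ or about the ramification. This settles the function field form of Ozaki's inverse problem. A torsion module occurs if and only if its elements with finite Galois orbit form a lattice of divisors of degree zero. The proof encodes the module in a square presentation matrix and matches this matrix with Frobenius, one finite layer at a time. We build the unramified layers by moving the base curve in moduli, and the ramified layers by Artin--Schreier twisting.
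\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
The $p$-class groups in a $\Zp$-extension of a global field fit together into a module over the Iwasawa algebra $\Lambda$. For number fields, Iwasawa proved that this module is finitely generated and torsion. The same holds for function fields when finitely many places ramify (\cite{MW}, \cite{GK}). This article is about the converse.

\begin{ques}[The inverse problem]\label{ques}
Which finitely generated torsion $\Lambda$-modules are Iwasawa modules of $\Zp$-extensions?
\end{ques}

Ozaki raised this problem for number fields in \cite{Oz04}, where he realized every finite $\Lambda$-module and every $\mu$-invariant. Itoh \cite{Itoh} took up such constructions over function fields, working with $S$-class groups. There are related realization theorems for class field tower groups (\cite{Oz11}, \cite{HMR}), for unit groups \cite{KO}, and for the Iwasawa invariants of graphs \cite{Kataoka}. None of these works classifies the Iwasawa modules.

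We answer Question \ref{ques} for function fields. Not every module occurs, even up to pseudo-isomorphism, because the Iwasawa module remembers how the ramified places decompose in the tower. Theorem \ref{thm:main} says that this is the only obstruction.

The construction meets two difficulties. First, no finite amount of data determines a general $\Lambda$-module, so infinitely many layers have to be controlled with a fixed finite set of ramified places. We do this by twisting with Artin--Schreier characters of large conductor. Second, some modules force the first layers of the tower to be everywhere unramified, and there such twists are not available. For those layers we vary the base field, using the monodromy of the moduli space of curves on the pro-$p$ fundamental group.

The results are stated in \S\ref{subsec:main}. In \S\ref{sec:tools}, we attach a square matrix to a tower, and in \S\ref{sec:obstruction} we read off the obstruction from it. The ramified layers are treated in \S\ref{sec:ramified} and the unramified layers in \S\ref{sec:unramified}. The tower is assembled in \S\ref{sec:construction}. Appendix \ref{sec:appendix} contains three algebraic lemmas.

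\subsection{Setting}
Let $p$ be any prime and let $\Gamma\simeq\Zp$ have topological generator $\gamma$. We write
\[
\Lambda=\Zp[[\Gamma]],\qquad \omega_n=\gamma^{p^n}-1,\qquad G_n=\Gamma/\Gamma^{p^n},\qquad \Lambda_n=\Lambda/\omega_n=\Zp[G_n].
\]
We allow $n=\infty$, with $\omega_\infty=0$, $G_\infty=\Gamma$ and $\Lambda_\infty=\Lambda$. Put $\Phi_0=\omega_0$ and $\Phi_n=\omega_n/\omega_{n-1}$ for $n\geq1$.

For a global function field $L$, let $\Pic(L)$ be its divisor class group \emph{tensored with $\Zp$}. Let $\Cl(L)$ be the part of degree zero, which is the torsion subgroup and is finite. A $\Zp$-extension $K_\infty/K$ has layers $K_n$ and comes with an identification $\Gal(K_\infty/K)=\Gamma$. Its \textbf{Iwasawa module} is
\[
X(K_\infty/K):=\varprojlim_n\Cl(K_n),
\]
the limit being taken over the norm maps. An extension is \textbf{geometric} if it does not enlarge the constant field.

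For a finitely generated torsion $\Lambda$-module $X$, we put
\[
X^{\cyc}:=\bigcup_{n<\infty}X[\omega_n],\qquad
b_j(X):=\dim_{\Qp(\mu_{p^j})}\big(X[\Phi_j]\otimes\Qp\big).
\]
Thus $b_j(X)$ counts the summands $\Lambda/\Phi_j^a$ in the elementary module of $X$.

\begin{defn}\label{defn:lattice}
Let $s\geq1$, let $e_1,\dots,e_s\geq0$ be integers, and let $d_1,\dots,d_s$ be positive integers. Consider the $\Gamma$-invariant linear form
\[
\deg\colon D=\bigoplus_{i=1}^s\Lambda_{e_i}\longrightarrow\Zp
\]
which sends the $i$-th generator to $d_i$. A \textbf{divisor lattice} is a $\Lambda$-module isomorphic to the kernel $D^0$ of such a form.
\end{defn}

The zero module is a divisor lattice: take $s=1$ and $e_1=0$.

\subsection{Main theorems}\label{subsec:main}

\begin{thm}[Main Theorem I]\label{thm:main}
For a finitely generated $\Lambda$-module $X$, the following are equivalent.
\begin{enumerate}
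\item[(a)] $X\simeq X(K_\infty/K)$ for some $\Zp$-extension of some global function field.
\item[(b)] $X$ is torsion and $X^{\cyc}$ is a divisor lattice.
\item[(c)] For every sufficiently large power $q$ of $p$, there are a function field $K$ with constant field $\Fq$ and a geometric $\Zp$-extension $K_\infty/K$, ramified at finitely many places, such that $X\simeq X(K_\infty/K)$.
\end{enumerate}
\end{thm}

Clearly (c) implies (a). We prove that (a) implies (b) in \S\ref{sec:obstruction}, and that (b) implies (c) in \S\ref{sec:construction}. Up to pseudo-isomorphism, the criterion becomes numerical.

\begin{thm}[Main Theorem II]\label{thm:pseudo}
A finitely generated torsion $\Lambda$-module $X$ is pseudo-isomorphic to the Iwasawa module of a $\Zp$-extension of a global function field if and only if
\[
b_0(X)+1\geq b_1(X)\geq b_2(X)\geq\cdots.
\]
A nonzero $f\in\Lambda$ generates the characteristic ideal of such an Iwasawa module if and only if, for every $j\geq1$, the divisibility $\Phi_{j+1}\mid f$ implies $\Phi_j\mid f$.
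\end{thm}

This is deduced in \S\ref{subsec:pseudo}.

\begin{exam}$ $
\begin{enumerate}
\item Every finite submodule of $X$ lies in $X^{\cyc}$. So a module with a nonzero finite submodule never occurs, in contrast with Ozaki's theorem for number fields.
\item The modules $\Lambda/\Phi_2$ and $(\Lambda/\Phi_1)^2$ do not occur, even up to pseudo-isomorphism. The module $\Lambda/\Phi_1^a$ occurs for every $a\geq1$.
\item The module $\Lambda/\omega_1\oplus\Lambda/\Phi_1$ is the only divisor lattice with $b_0=1$, $b_1=2$ and $b_2=0$. It occurs, but the pseudo-isomorphic module $\Zp\oplus(\Lambda/\Phi_1)^2$ does not.
\item The module $\Lambda/\Phi_1\cdots\Phi_e$ occurs. By Proposition \ref{prop:obstruction}, any tower realizing it has a single ramified place, and this place splits completely in $K_e$. So $K_e/K$ is necessarily everywhere unramified.
\end{enumerate}
\end{exam}

\begin{rem}
We make no claim about number fields. The lower bound for $q$ in (c) depends on $X$. It enters only through Lemma \ref{lem:monodromy}, and we do not know whether it can be removed.
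\end{rem}

\section{Tools from \'etale cohomology}\label{sec:tools}
The material of this section is a form of the Deuring--Shafarevich theorem and of the Tate sequence. See \cite{Crew}, \cite{GP}, \cite{BP} and \cite{Cais} for closely related statements. Complexes are graded homologically, and a two-term complex lives in degrees $1$ and $0$. Pontryagin duals are denoted by $\vee$.

\subsection{The universal matrix}\label{subsec:matrix}
Let $q$ be a power of $p$, and let $K$ be the function field of a smooth, projective, geometrically connected curve $C/\Fq$. A bar over a curve means base change to $\overline{\mathbb{F}}_q$, and $F$ denotes Frobenius. Fix a finite nonempty set $S$ of places and write $U=C\setminus S=\mathrm{Spec}\,\cO$. Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(U)$, and put $\Omega=\Zp[[\Pi]]$.

By Artin--Schreier theory, $H^2(U,\Fp)=0$, so $\Pi$ is a free pro-$p$ group. Moreover
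\[
V:=\Hom(\Pi,\Fp)=\cO/\{f^p-f: f\in\cO\}
\]
has infinite dimension. We view finite $\Omega$-modules as sheaves on $U$.

\begin{prop}\label{prop:matrix}
There are a free $\Omega$-module $P$ of finite rank and an endomorphism $a$ of $P$ such that, functorially in finite $\Omega$-modules $N$,
\[
H^1_c(\overline U,N)=\Hom_\Omega(P,N)
\]
and $F-1$ is composition with $a$. The kernel and cokernel of this operator are $H^1_c(U,N)$ and $H^2_c(U,N)$, compatibly with connecting homomorphisms.
\end{prop}
\begin{proof}
The group $H^i_c(\overline U,\Fp)$ is finite, and it vanishes for $i\neq1$ because $S\neq\emptyset$ and $H^i(\overline C,\Fp)=0$ for $i\geq 2$. By d\'evissage the same holds for every $N$. So $N\mapsto H^1_c(\overline U,N)$ is exact, and is therefore represented by a projective profinite $\Omega$-module $P$. As $\Omega$ is local, $P$ is free, of rank $\dim H^1_c(\overline U,\Fp)$. Yoneda's lemma gives $a$. The last assertion follows from the Hochschild--Serre spectral sequence.
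\end{proof}

Choose a basis of $P$, of size $h$, and let $A\in M_h(\Omega)$ be the matrix of $a$. Then $F-1$ is the map $\xi\mapsto A\xi$ on columns $\xi\in N^h$. For a homomorphism $\rho\colon\Pi\to G_m$ with $m\leq\infty$, we put $P_\rho=\Lambda_m\otimes_\Omega P$ and
\[
\bP_\rho:=[P_\rho\xrightarrow{\ a\ }P_\rho].
\]

\subsection{Class groups as homology of a cone}
For a function field $L$ of characteristic $p$ with smooth projective model $Y$, put
\[
\bC(L):=R\Gamma(Y,\Qp/\Zp)^\vee.
\]
The homology of $\overline Y$ with coefficients in $\Zp$ is free and lies in degrees $0$ and $1$. In degree $1$, the map $F-1$ has finite cokernel $\Cl(L)$ by class field theory, so it is injective. Hence
\begin{equation}\label{eqn:homology}
H_0(\bC(L))=\Zp,\qquad H_1(\bC(L))=\Pic(L),\qquad H_i(\bC(L))=0\quad(i\neq0,1).
\end{equation}

For a module $D$, we write $\bD=[D\xrightarrow{0}D]$. If $\alpha=(\alpha_1,\alpha_0)$ is a chain map from $[B_1\xrightarrow{b}B_0]$ to $\bD$, then, up to a harmless sign, $\cone(\alpha)$ is
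\begin{equation}\label{eqn:cone}
B_1\longrightarrow B_0\oplus D\longrightarrow D,\qquad x\mapsto(bx,\alpha_1x),\quad (y,l)\mapsto\alpha_0y.
\end{equation}

\begin{prop}\label{prop:triangle}
Let $m<\infty$, and let $\rho\colon\Pi\to G_m$ be a surjection cutting out a geometric extension $L/K$. Assume that every $v\in S$ has residue degree one in $L/K$. Let $D$ be the free $\Zp$-module on the places of $L$ above $S$. There is a distinguished triangle
\[
\bP_\rho\xrightarrow{\ \alpha\ }\bD\xrightarrow{\ \iota\ }\bC(L)\longrightarrow
\]
in the derived category of $\Lambda_m$-modules, with $\alpha$ a chain map, such that:
\begin{enumerate}
\item The component of $\iota$ at $v\in S$ does not depend on $S$. On $H_0$, the map $\iota$ is the sum of coefficients. On $H_1$, it is the divisor class map, up to sign.
\item Suppose that $\rho'\colon\Pi\to G_{m'}$ lifts $\rho$ and cuts out a finite extension $L'/L$ totally ramified above $S$. Then the map $\alpha$ for $L'$ is the composite $\bP_{\rho'}\to\bP_\rho\to\bD$, and the resulting map of cones induces the norm on $H_1$.
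\end{enumerate}
\end{prop}
\begin{proof}
Let $\Sigma\subset\overline Y$ be the set of points above $S$. Applying Proposition \ref{prop:matrix} to the modules of functions $G_m\to\Z/p^c$ gives
\[
P_\rho=H^1_c(\overline Y\setminus\Sigma,\Qp/\Zp)^\vee.
\]
By the localization triangle, the boundary map $P_\rho\to\Zp[\Sigma]$ is a two-term complex computing the homology of $\overline Y$, together with the actions of $G_m$ and $F$. Taking cones of $F-1$ gives a triangle
\[
\bP_\rho\longrightarrow\big[\Zp[\Sigma]\xrightarrow{F-1}\Zp[\Sigma]\big]\longrightarrow\bC(L)\longrightarrow,
\]
whose second map is dual to restriction to the closed points above $S$.

By the assumption on residue degrees, the part of $\Sigma$ above $v$ is the product of the set of places above $v$ and the set of geometric points of $v$. The group $G_m$ acts on the first factor, and $F$ permutes the second cyclically. So the middle complex is quasi-isomorphic to $\bD$: in degree $0$ we sum over the geometric points of $v$, and in degree $1$ we take the coefficient at one chosen geometric point. Now (1) is the compatibility of the reciprocity map with Frobenius elements, and (2) is functoriality.
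\end{proof}

Suppose that $\rho_\infty\colon\Pi\to\Gamma$ lifts $\rho$ and cuts out a tower $K_\infty/L$ totally ramified above $S$. Inverse limits of compact modules are exact, so
\begin{equation}\label{eqn:limit}
\varprojlim_n\Pic(K_n)=H_1\big(\cone(\bP_{\rho_\infty}\to\bD)\big).
\end{equation}
The norm maps preserve degrees. Hence $X(K_\infty/K)$ is the preimage in \eqref{eqn:limit} of the torsion subgroup of $\Pic(L)$.

\section{The obstruction}\label{sec:obstruction}
We prove that (a) implies (b) in Theorem \ref{thm:main}. The main case is the following.

\begin{prop}\label{prop:obstruction}
Let $K$ have characteristic $p$, and suppose that the set $S$ of places ramified in $K_\infty/K$ is finite and nonempty. Let $D$ be the free $\Zp$-module on the places of $K_\infty$ above $S$, and let $D^0$ be its part of degree zero. Then $X=X(K_\infty/K)$ is finitely generated and torsion, and the divisor class map is an isomorphism $D^0\simeq X^{\cyc}$.
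\end{prop}
\begin{proof}
The statement does not change if we replace $K$ by a finite layer. So we may assume that every place of $S$ is totally ramified. Let $\rho\colon\Pi\to\Gamma$ define the tower, and describe $\mathcal P=\varprojlim\Pic(K_n)$ by \eqref{eqn:limit} and \eqref{eqn:cone}. Note that $\Gamma$ now acts trivially on $D$. The vanishing of $H_2(\bC(K_n))$ says that, for $x\in P_\rho$,
\begin{equation}\label{eqn:H2}
ax\in\omega_nP_\rho\ \text{ and }\ \alpha_1x=0\quad\Longrightarrow\quad x\in\omega_nP_\rho.
\end{equation}
If $ax=0$, then \eqref{eqn:H2} applies to $\omega_0x$ for every $n$, so $x=0$. Thus $a$ is injective. It follows that $\mathcal P$ is finitely generated and torsion, and that $D\to\mathcal P$ is injective.

Suppose that $\omega_n$ kills the class of $(y,l)$. Then $(\omega_ny,0)=(ax,\alpha_1x)$ for some $x$. By \eqref{eqn:H2} we have $x=\omega_nx'$, and so $y=ax'$. Hence the class comes from $D$. This proves $\mathcal P^{\cyc}=D$, and we conclude by taking degree zero.
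\end{proof}

The module $D^0$ in Proposition \ref{prop:obstruction} is a divisor lattice. Two cases remain.

Suppose that $K_\infty/K$ is unramified. By local class field theory, this is automatic if the characteristic is not $p$. As the class group is finite, $K_\infty/K$ is the constant $\Zp$-extension. Then $X$ is the direct summand of $H_1(\overline C,\Zp)$ on which $F-1$ is topologically nilpotent. It is free of finite rank over $\Zp$, and $X/\omega_nX=\Cl(K_n)$ is finite. So $X^{\cyc}=0$.

Suppose that infinitely many places ramify. The pro-$p$ completion of the id\`ele class group contains the product $\prod_vU_v^{(1)}$ of the groups of principal units. Divide it by $\prod_v\ker(U_v^{(1)}\to\Gamma)$. We obtain an abelian extension $M/K$, unramified over $K_\infty$, whose Galois group contains an infinite product of copies of $\Zp$. Since $\Gal(M/K_\infty)$ is a quotient of $\mathcal P/\omega_0\mathcal P$ and $\mathcal P/X$ embeds in $\Zp$, the module $X$ is not finitely generated. So this case does not arise in Theorem \ref{thm:main}.

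\section{The ramified layers}\label{sec:ramified}
We keep the notation of \S\ref{subsec:matrix}. The goal is Theorem \ref{thm:lifting}, which realizes lifts of the complex $\bP_\rho$ by lifts of $\rho$.

\subsection{First order variation}
For $\chi\in V$, let $\partial_\chi$ be the continuous linear endomorphism of $\Fp[[\Pi]]$ with $\partial_\chi\sigma=\chi(\sigma)\sigma$ for $\sigma\in\Pi$. These operators commute. We apply them entrywise to $A$ modulo $p$.

\begin{lem}\label{lem:first}
Let $N$ be a finite $\Fp[[\Pi]]$-module. Let $\xi\in N^h$ satisfy $A\xi=0$, and suppose that the entries of $\xi$ generate $N$. Then the linear map
\[
V\longrightarrow N^h/AN^h,\qquad\chi\longmapsto(\partial_\chi A)\xi
\]
is surjective.
\end{lem}
\begin{proof}
Let $N_\chi=N\otimes\Fp[\varepsilon]/(\varepsilon^2)$, with $\sigma$ acting as $\sigma\otimes(1+\chi(\sigma)\varepsilon)$. The matrix $A$ acts on $N_\chi^h$ as $A+\varepsilon\partial_\chi A$. So $(\partial_\chi A)\xi$ represents the image of $\xi\in H^1_c(U,N)$ under the connecting map of $0\to N\to N_\chi\to N\to0$.

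We compute this map by Artin--Schreier theory. Recall that finite $\Fp$-sheaves on $U$ correspond to finitely generated projective $\cO$-modules $E$ with a $p$-linear map $\varphi$ whose linearization is bijective, and that the same holds over $K$ \cite[Proposition 4.1.1]{Katz}. Let $E$ correspond to $N$. Put $K_S=\prod_{v\in S}K_v$ and $E_S=E\otimes_\cO K_S$. The cohomology of $N$ over $U$ and over $K_S$ is computed by $1-\varphi$ on $E$ and on $E_S$. Hence $H^1_c(U,N)$ and $H^2_c(U,N)$ are the kernel and cokernel of $1-\varphi$ on $E_S/E$.

Represent $\xi$ by $x\in E_S$ with $x-\varphi x\in E$. If $\chi$ is the class of $f\in\cO$, then $N_\chi$ corresponds to $E\oplus\varepsilon E$ with the map $(1\pm f\varepsilon)\varphi$. So the connecting map sends $\xi$ to the class of $\pm fx$. The subgroup $(1-\varphi)E_S$ is open, because $\varphi$ is contracting on a small lattice. It is therefore enough to show that
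\begin{equation}\label{eqn:dense}
\cO x+E\ \text{ is dense in }E_S.
\end{equation}

Let $E^*_K$ be the $K$-linear dual of $E\otimes K$, with $(\varphi\ell)(\varphi y)=\ell(y)^p$. Embed $K$ diagonally in $K_S$ and consider the $K$-subspace
\[
W=\{\ell\in E^*_K:\ \ell(x)\in K\}.
\]
It is stable under $\varphi$, since $(\varphi\ell)(x)=\ell(x)^p+(\varphi\ell)(x-\varphi x)$. So $W=(E'')^*_K$, where $E''$ corresponds to a quotient $N''$ of $N$. By the definition of $W$, the image $x''$ of $x$ lies in $E''\otimes K$. We have $x''-\varphi x''\in E''$, and $\varphi$ multiplies the order of a pole by $p$. Hence $x''\in E''$. This means that $\xi$ maps to zero in $H^1_c(U,N'')\subseteq(N'')^h$. The entries of $\xi$ generate $N$, so $N''=0$ and $W=0$.

By Serre duality, the continuous characters of $E_S/E$ are given by the residue pairing with the elements of $\Hom_\cO(E,\Omega^1_{\cO/\Fq})$. Write such an element as $\ell\otimes dt$, with $\ell\in E_K^*$ and $dt\neq0$ a rational differential. If the character kills $\cO x$, then $\ell(x)\,dt$ is orthogonal to $\cO$. By the same duality it lies in $\Omega^1_{\cO/\Fq}$. Thus $\ell\in W$, and $\ell=0$. This proves \eqref{eqn:dense}.
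\end{proof}

\subsection{Approximation in one layer}
Fix $m<\infty$ and put
\[
R=\Lambda_{m+1},\qquad z=\gamma^{p^m},\qquad\omega=z-1,\qquad\overline R=\Lambda_m/p.
\]
For $k\geq1$, multiplication by $\omega^k$ identifies $\overline R$ with $\omega^kR/\omega^{k+1}R$. Let $\rho\colon\Pi\to G_{m+1}$ be a homomorphism which is surjective modulo $z$. Write $\overline\rho\colon\Omega\to\overline R$ for its reduction, and $\rho_\chi=\rho\cdot z^\chi$ for $\chi\in V$.

\begin{prop}\label{prop:approx}
Let $c\geq1$, and let $B\in M_h(R)$ satisfy $B\equiv\rho(A)\pmod\omega$. There are $\chi\in V$ and $Y,Y'\in1+\omega M_h(R)$ such that
\[
Y\rho_\chi(A)Y'\equiv B\pmod{\omega^c},
\]
and such that $z$ lies in the image under $\rho_\chi$ of the inertia group of every $v\in S$.
\end{prop}

The proof is by Weyl differencing, in the form which bounds an exponential sum by the bias of a multilinear form (cf.\ \cite{GW}).

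\begin{proof}
Consider the finite group $\mathcal M=\omega M_h(R)/\omega^cM_h(R)$. For a nontrivial character $\psi$ of $\mathcal M$, put
\[
f_{Y,Y'}(\chi)=\psi\big(Y\rho_\chi(A)Y'-B\big).
\]

\medskip
\noindent\textbf{Claim.} \emph{There is a finite subspace $W_\psi\subset V$ such that, for every $\chi_0\in V$, the average of $f_{Y,Y'}(\chi)$ over $Y,Y'\in1+\mathcal M$ and $\chi\in\chi_0+W_\psi$ has absolute value less than $1/\#\mathcal M$.}
\medskip

We first deduce the proposition. Let $W=\sum_\psi W_\psi$. By Fourier inversion on $\mathcal M$, every coset $\chi_0+W$ contains a character $\chi$ for which the congruence has a solution. Choose $c_0>0$ such that $\rho$ and all elements of $W$ are trivial on the ramification groups of upper index $c_0$ at all $v\in S$. By Riemann--Roch, there is $f\in\cO$ whose pole order at each $v\in S$ is prime to $p$ and larger than $c_0$. Let $\chi_0$ be its class. Then $\rho_\chi$ maps each of these ramification groups onto $\langle z\rangle$, for every $\chi\in\chi_0+W$.

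We now prove the claim. Put $\mathbf e(t)=\exp(2\pi it/p)$. Let $\tr\colon M_h(\overline R)\to\Fp$ be the coefficient of $1\in G_m$ in the matrix trace. The pairing $\tr(ZZ')$ is symmetric and nondegenerate. Let $k\geq1$ be the largest integer such that $\psi$ is nontrivial on $\omega^kM_h(R)$. There is a nonzero $\Theta\in M_h(\overline R)$ with
\[
\psi(\omega^kZ)=\mathbf e\big(\tr(\overline Z\Theta)\big)\qquad(Z\in M_h(R)).
\]
Write $\overline A=\overline\rho(A)$. Replacing $Y$ by $Y+\omega^kZ$ multiplies $f_{Y,Y'}(\chi)$ by $\mathbf e(\tr(\overline Z\,\overline A\Theta))$. So the average vanishes if $\overline A\Theta\neq0$. Varying $Y'$ instead, we see that it vanishes if $\Theta\overline A\neq0$. We may therefore assume that
\begin{equation}\label{eqn:theta}
\overline A\Theta=\Theta\overline A=0.
\end{equation}

\emph{Step 1: differencing.} For $\sigma\in\Pi$, the iterated difference of $\chi\mapsto\rho_\chi(\sigma)$ in the directions $\chi_1,\dots,\chi_k$ is
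\[
\rho_\chi(\sigma)\prod_{i=1}^k(z^{\chi_i(\sigma)}-1)\equiv\omega^k\,\overline\rho(\sigma)\prod_{i=1}^k\chi_i(\sigma)\pmod{\omega^{k+1}}.
\]
By linearity and continuity, the iterated multiplicative difference of $f_{Y,Y'}$ is the constant $\mathbf e(\beta(\chi_1,\dots,\chi_k))$, where
\[
\beta(\chi_1,\dots,\chi_k)=\tr\big(\overline\rho(\partial_{\chi_1}\cdots\partial_{\chi_k}A)\,\Theta\big).
\]
This form is multilinear and does not depend on $Y$ or $Y'$. For finite subspaces $V_1,\dots,V_k$ of $V$, applying the Cauchy--Schwarz inequality $k$ times gives
\begin{equation}\label{eqn:CS}
\Big|\mathop{\mathbb E}_{\chi_i\in V_i}f_{Y,Y'}(\chi_0+\chi_1+\dots+\chi_k)\Big|^{2^k}\leq\mathop{\mathbb E}_{\chi_i\in V_i}\mathbf e\big(\beta(\chi_1,\dots,\chi_k)\big).
\end{equation}
The right side is the probability that $\beta(\chi_1,\dots,\chi_{k-1},\cdot)$ vanishes on $V_k$.

\emph{Step 2: choice of the subspaces.} Let $d$ be a large integer and let $V_0=\Hom(G_m,\Fp)\subset V$. Choose $V_1,\dots,V_{k-1}$ one after another, each of dimension $d$, so that the sum $V_0+\dots+V_{k-1}$ is direct and
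\begin{equation}\label{eqn:lower}
\overline\rho\Big(\big(\textstyle\prod_{i\in I}\partial_{\chi_i}\big)A\Big)=0\qquad\text{for all }\emptyset\neq I\subseteq\{1,\dots,k-1\}\text{ and }\chi_i\in V_i.
\end{equation}
This is possible because $V$ has infinite dimension, and at each stage \eqref{eqn:lower} imposes finitely many linear conditions on the new subspace.

\emph{Step 3: nonvanishing.} Let $\chi_i\in V_i$ be nonzero for $1\leq i<k$. We show that $\beta(\chi_1,\dots,\chi_{k-1},\cdot)$ is nonzero on $V$.

Let $N\subseteq\overline R^h$ be the submodule generated by the rows of $\Theta$. Then $N^h=M_h(\overline R)\Theta$, and $\xi=\Theta$ is an element of $N^h$ whose entries generate $N$. The form $\tr$ is nonzero on $N^h$. By \eqref{eqn:theta}, it vanishes on $\overline AN^h$, and $\overline A\xi=0$. Put
\[
N'=N\otimes\Fp[\varepsilon_1,\dots,\varepsilon_{k-1}]/(\varepsilon_1^2,\dots,\varepsilon_{k-1}^2),
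\]
with $\sigma$ acting as $\overline\rho(\sigma)\otimes\prod_i(1+\chi_i(\sigma)\varepsilon_i)$. By \eqref{eqn:lower}, the matrix $A$ acts on $(N')^h$ as $\overline A\otimes1$, so it kills $\xi\otimes1$. The map $\Pi\to G_m\times\Fp^{k-1}$ given by $\rho$ and the $\chi_i$ is surjective on Frattini quotients, hence surjective. So every $\Pi$-submodule of $N'$ is stable under $\overline R$ and under the $\varepsilon_i$. In particular, the entries of $\xi\otimes1$ generate $N'$.

Take the coefficient of $\varepsilon_1\cdots\varepsilon_{k-1}$ and apply $\tr$. This defines a nonzero linear form on $(N')^h/A(N')^h$, and its value on $(\partial_\chi A)(\xi\otimes1)$ is $\beta(\chi_1,\dots,\chi_{k-1},\chi)$. By Lemma \ref{lem:first}, this is nonzero for some $\chi$.

Finally, choose a finite $V_k$ on which none of the finitely many forms of Step 3 vanishes. The right side of \eqref{eqn:CS} is then at most $(k-1)p^{-d}$. For large $d$, the claim holds with $W_\psi=V_1+\dots+V_k$.
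\end{proof}

\subsection{From approximation to equality}

\begin{thm}\label{thm:lifting}
Let $m<m'\leq\infty$ and let $\rho\colon\Pi\to G_m$ be surjective. Let $\bB$ be a two-term complex of finitely generated free $\Lambda_{m'}$-modules, and let $u\colon\bP_\rho\to\bB/\omega_m$ be a homotopy equivalence. Assume that $\omega_mH_0(\bB/\omega_j)$ is finite for every finite $j$ with $m<j\leq m'$. Then there are
\begin{enumerate}
\item a lift $\rho'\colon\Pi\to G_{m'}$ of $\rho$ such that the image of the inertia group of each $v\in S$ contains $\ker(G_{m'}\to G_m)$, and
\item a homotopy equivalence $\bP_{\rho'}\to\bB$ whose reduction is homotopic to $u$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:homotopy}, we may assume that $\bB$ is given by a matrix $B\in M_h(\Lambda_{m'})$ lifting $\rho(A)$, and that $u$ is the identity. We construct compatible lifts $\rho_j\colon\Pi\to G_j$ and invertible matrices $Y_j,Y'_j$ over $\Lambda_{m'}$ such that
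\[
\rho_j(A)\equiv Y_jBY'_j,\qquad Y_{j+1}\equiv Y_j,\qquad Y'_{j+1}\equiv Y'_j\pmod{\omega_j}.
\]
We start with $\rho_m=\rho$ and $Y_m=Y'_m=1$.

Suppose that we have reached $j<m'$, and let $B'$ be the image of $Y_jBY'_j$ over $\Lambda_{j+1}$. By hypothesis, $\omega_j$ multiplies the cokernel of $B'$ into a finite module, so some power $\omega_j^c$ kills the cokernel. Thus $ZB'=\omega_j^c$ for some matrix $Z$. Since $\Pi$ is free, $\rho_j$ lifts to $G_{j+1}$. Proposition \ref{prop:approx} gives a twist $\rho_{j+1}$ of this lift and matrices $Y,Y'\equiv1\pmod{\omega_j}$ with
\[
Y\rho_{j+1}(A)Y'=B'+\omega_j^{c+1}Z'=(1+\omega_jZ'Z)B'
\]
for some $Z'$. The matrix $1+\omega_jZ'Z$ is invertible, so this equation provides $Y_{j+1}$ and $Y'_{j+1}$.

At each step, the image of each inertia group contains $\ker(G_{j+1}\to G_j)$. By induction, $\rho_{j+1}$ is surjective and these images contain $\ker(G_{j+1}\to G_m)$. If $m'=\infty$, the matrices $Y_j$ and $Y'_j$ converge, and we pass to the limit.
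\end{proof}

\section{The unramified layers}\label{sec:unramified}

\subsection{Monodromy on the pro-$p$ fundamental group}
The monodromy of ordinary curves on the \emph{abelianized} pro-$p$ fundamental group is the full general linear group (\cite{Ekedahl}; see also \cite{AP}). We need a non-abelian statement, which we obtain by degenerating to graphs.

Let $\mathcal F_g$ be the free group of rank $g\geq2$. Put $\mathcal N_0=\mathcal F_g$ and $\mathcal N_{i+1}=\mathcal N_i^p[\mathcal N_i,\mathcal N_i]$.

\begin{lem}\label{lem:monodromy}
Let $Q=\mathcal F_g/\mathcal N_i$ with $i\geq1$, and let $\phi\in\mathrm{Aut}(\mathcal F_g)$. For every sufficiently large power $q$ of $p$, there are a smooth ordinary curve $C/\Fq$ of genus $g$, a surjection $\theta\colon\pi_1(\overline C)\to Q$, and a lift $\tau\in\pi_1(C)$ of Frobenius, such that
\[
\theta(\tau\sigma\tau^{-1})=\phi(\theta(\sigma))\qquad(\sigma\in\pi_1(\overline C)).
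\]
\end{lem}
\begin{proof}
The scheme of tricanonically embedded stable curves of genus $g$ over $\Fp$ is smooth, the smooth curves are dense in it, and it is a torsor under a projective linear group over the moduli stack \cite[\S1]{DM}. Let $\mathcal H$ be the open subscheme where the $p$-rank is $g$.

A geometric fibre of the universal curve $\pi\colon\mathcal C\to\mathcal H$ has no $\Fp$-cohomology in degree $2$. So its pro-$p$ fundamental group is free of rank $g$. The surjections from this group to $Q$, up to conjugation, form a principal homogeneous set under $\mathrm{Out}(Q)$. The sheaf $R^1\pi_*Q$ is constructible and commutes with base change \cite[XII, XIV]{SGA4}. Its specialization maps are injective, because specialization of fundamental groups is surjective \cite[X]{SGA1}. Its stalks all have the same cardinality, so it is locally constant. The surjections therefore form a finite \'etale $\mathrm{Out}(Q)$-torsor $\mathcal H'\to\mathcal H$.

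A connected trivalent graph of rank $g$ gives a stable curve over $\Fp$ of $p$-rank $g$: take a projective line for each vertex and glue the points $0,1,\infty$ according to the edges. A marking of the graph, that is, an identification of its fundamental group with $\mathcal F_g$, gives a $Q$-torsor over the graph and hence over the curve. In this way a marked trivalent graph determines a connected component of $\mathcal H'$ with an $\Fp$-point.

A Whitehead move collapses an edge with distinct ends and expands the resulting four-valent vertex in another way. The curves before and after the move are fibres of a family over $\overline M_{0,4}\simeq\mathbb P^1$, obtained by varying the component at the four-valent vertex. The $Q$-torsor extends over this family, because it is glued from trivial torsors on the pieces. So a move does not change the component of $\mathcal H'$.

Any two marked trivalent graphs of rank $g$ are joined by Whitehead moves; this is a standard consequence of the connectedness of Outer space \cite{CV}. Hence they all determine the same component $\mathcal H''$. Composing a marking with $\phi$ gives another marking, so $\mathcal H''$ is stable under $\phi$. It is smooth and connected and has a rational point, so it is geometrically irreducible.

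Apply the Lang--Weil estimate to the twist of $\mathcal H''_{\Fq}$ by $\phi$. For large $q$, we find a geometric point of $\mathcal H''$, lying over a smooth curve, on which Frobenius acts as $\phi$. Its image in $\mathcal H$ is rational over $\Fq$. This gives $C$ and $\theta$, with the required identity up to an inner automorphism. We remove the inner automorphism by changing $\tau$.
\end{proof}

\subsection{Unramified cyclic extensions with prescribed homology}

\begin{prop}\label{prop:unramified}
Let $0\leq e<\infty$, and let $\bC=[C_2\xrightarrow{\delta_2}C_1\xrightarrow{\delta_1}C_0]$ be a complex of finitely generated free $\Lambda_e$-modules with $H_0(\bC)=\Zp$ and $H_2(\bC)=0$. Suppose that a $G_e$-invariant linear form $\deg\colon C_1\to\Zp$ kills the image of $\delta_2$ and maps $H_1(\bC)$ onto $\Zp$ with finite kernel.

Then, for every sufficiently large power $q$ of $p$, there are a function field $K$ with constant field $\Fq$ and an unramified geometric $G_e$-extension $L/K$ such that $\bC(L)\simeq\bC$ in the derived category of $\Lambda_e$-modules.
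\end{prop}
\begin{proof}
\emph{Step 1: a basis.} After removing and adding contractible summands, we may assume that $C_0=\Lambda_e$ and that $C_2$ has rank $r\geq1$. The Euler characteristic is zero, so $C_1$ has rank $r+1$. We claim that $C_1$ has a basis $t,x_1,\dots,x_r$ with
\[
\delta_1x_1=\gamma-1,\qquad\delta_1t=\delta_1x_i=0\ \ (i>1),\qquad\deg t=1,\qquad\deg x_i=0\ \ (i\geq1).
\]
This is clear if $e=0$. Let $e>0$. The image of $\delta_1$ is the principal ideal $(\gamma-1)$ of a local ring, so there is a basis satisfying the conditions on $\delta_1$. The kernel of $\delta_1$ is generated by $\sum_{\sigma\in G_e}\sigma x_1$, whose degree is divisible by $p$, and by the other basis vectors. One of the latter therefore has unit degree. We rescale it to obtain $t$, and subtract multiples of $t$ from the $x_i$.

\emph{Step 2: a group.} Let $\mathcal F$ be the free group on letters $t,x_1,\dots,x_r$. Define $\rho\colon\mathcal F\to G_e$ by sending $x_1$ to $\gamma$ and the other letters to $1$. The Fox derivatives identify $(\ker\rho)^{\mathrm{ab}}\otimes\Zp$ with $\ker\delta_1$, and the exponent sum in $t$ with $\deg$. So the words in $\ker\rho$ of exponent sum zero in $t$ have dense image in $\ker\delta_1\cap\ker(\deg)$.

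The image of $\delta_2$ has finite index in this module. By Nakayama's lemma, any $r$ elements close enough to a set of $r$ generators of this image also generate it. We can thus choose such words $w_1,\dots,w_r$ whose classes generate the image of $\delta_2$.

Put $x_{i,j}=t^jx_it^{-j}$. Each $w_i$ is a word in these elements. Let $M$ be a large power of $p$, so that only indices $|j|<M$ appear in the $w_i$, and put
\[
w'_i=w_i\,x_{i,M}\,x_{i,-M}^{-1},\qquad\mathcal G=\langle t,x_1,\dots,x_r\mid w'_1,\dots,w'_r\rangle.
\]
The class of $x_{i,M}x_{i,-M}^{-1}$ in $C_1$ is $2M(1-\rho(x_i))t$. So for large $M$ the classes of the $w'_i$ still generate the image of $\delta_2$, and
\begin{equation}\label{eqn:group}
\ker(\rho\colon\mathcal G\to G_e)^{\mathrm{ab}}\otimes\Zp\simeq H_1(\bC).
\end{equation}

We now use Magnus rewriting, as in the familiar criterion for a one-relator group to be free-by-cyclic (cf.\ \cite{Brown}). Let $g=2Mr$, and let $\mathcal F_g$ be free on the $x_{i,j}$ with $-M\leq j<M$. Define
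\[
\phi(x_{i,j})=x_{i,j+1}\quad(j<M-1),\qquad\phi(x_{i,M-1})=w_i^{-1}x_{i,-M}.
\]
The image of $\phi$ contains the $x_{i,j}$ with $|j|<M$, hence the $w_i$, hence the $x_{i,-M}$. So $\phi$ is surjective, and is thus an automorphism. Comparing presentations gives $\mathcal G=\mathcal F_g\rtimes_\phi\langle t\rangle$.

\emph{Step 3: a curve.} Let $\mathcal F'=\mathcal F_g\cap\ker\rho$ and $W=(\mathcal F')^{\mathrm{ab}}\otimes\Zp$. As a $\Zp$-module, \eqref{eqn:group} is $W/(\phi-1)W\oplus\Zp t$. It has rank one, so $p^cW\subseteq(\phi-1)W$ for some $c$. Choose $i\geq1$ with $\mathcal N_i\subseteq(\mathcal F')^{p^{c+1}}[\mathcal F',\mathcal F']$, and let $C,\theta,\tau$ be given by Lemma \ref{lem:monodromy}.

Identify the pro-$p$ fundamental group of $\overline C$ with the pro-$p$ completion $\widehat{\mathcal F}_g$, compatibly with $\theta$. Then $\widehat{\mathcal F}_g\rtimes\tau^{\widehat\Z}$ is a quotient of $\pi_1(C)$. Extend $\rho$ from $\mathcal F_g$ to this group by $\rho(\tau)=1$. We obtain an unramified geometric $G_e$-extension $L$ of $K=\Fq(C)$, with
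\[
\Pic(L)=W/(\tau-1)W\oplus\Zp\tau
\]
as a $\Zp$-module. On $W$ we have $\tau\equiv\phi\pmod{p^{c+1}}$, so $(\tau-1)W=(\phi-1)W$ by Nakayama's lemma. Hence $\mathcal N_i$ has trivial image both in $\Pic(L)$ and in \eqref{eqn:group}. Both are therefore isomorphic, as $G_e$-modules, to
\[
\big((\mathcal F'/\mathcal N_i)\rtimes_\phi\Z\big)^{\mathrm{ab}}\otimes\Zp.
\]

Finally, $\bC(L)$ is a perfect complex: apply Proposition \ref{prop:triangle} with $S$ consisting of one completely split place. Lemma \ref{lem:perfect} now gives $\bC(L)\simeq\bC$.
\end{proof}

\section{Construction of the tower}\label{sec:construction}
We prove that (b) implies (c) in Theorem \ref{thm:main}. Let $X$ be finitely generated and torsion, and identify $X^{\cyc}$ with $D^0\subset D=\bigoplus_i\Lambda_{e_i}$ as in Definition \ref{defn:lattice}. Dividing the $d_i$ by their greatest common divisor, we may assume that $\deg$ is surjective. Put
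\[
e=\min_ie_i,\qquad n=\max_ie_i.
\]
Then $X^{\cyc}=X[\omega_n]$, and the characteristic ideal of $X$ is prime to $\Phi_j$ for $j>n$. Let $D'\subset D$ be the kernel of the sum of coefficients.

\subsection{A complex attached to $X$}
By the structure theorem, there are isomorphisms of $\Qp[G_n]$-modules
\[
(X/\omega_nX)\otimes\Qp\simeq X[\omega_n]\otimes\Qp=D^0\otimes\Qp\simeq D'\otimes\Qp.
\]
So there is a $\Lambda$-linear map $\eta\colon D\to X/\omega_nX$ such that $\eta(D')$ has finite index. Let $y_i\in X$ lift $p^{e_i}$ times the image of the $i$-th generator, and put
\[
\mathcal E=\Big(X\oplus\bigoplus_i\Lambda f_i\Big)\Big/\big\langle\omega_{e_i}f_i-y_i\big\rangle.
\]
This is an extension of $D$ by $X$. Multiplication by $\omega_n$ on $\mathcal E$ induces the map $p^n\eta\colon D\to X/\omega_nX$. Let $\mathcal E'\subset\mathcal E$ be the preimage of $D'$. Then $X/\omega_n\mathcal E'$ is finite. Since $\omega_j/\omega_n$ is prime to the characteristic ideal of $X$, it follows that
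\begin{equation}\label{eqn:finite}
X/\omega_j\mathcal E'\ \text{ is finite for }n\leq j<\infty.
\end{equation}

The torsion module $\mathcal E'/D^0$ is an extension of $D'$ by $X/X[\omega_n]\simeq\omega_nX$. Neither of these has a nonzero finite submodule. By Lemma \ref{lem:square}, there is a resolution
\[
0\longrightarrow B_1\xrightarrow{\ b\ }B_0\longrightarrow\mathcal E'/D^0\longrightarrow0
\]
by free $\Lambda$-modules of the same rank. Lift the surjection to $\lambda\colon B_0\to\mathcal E'$. Put $\bB=[B_1\to B_0]$, and define a chain map $\kappa\colon\bB\to\bD$ by
\[
\kappa_0\colon B_0\xrightarrow{\ \lambda\ }\mathcal E'\longrightarrow D'\subset D,\qquad\kappa_1=-\lambda b\colon B_1\longrightarrow D^0\subset D.
\]
For $0\leq j\leq\infty$, let
\[
\bC_j:=\cone(\bB/\omega_j\to\bD/\omega_j).
\]
This is our candidate for $\bC(K_j)$. In the notation of \eqref{eqn:cone}, we put $\deg(y,l)=\deg l$. This form kills the boundaries.

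\begin{lem}\label{lem:target}
For every $j$, we have $H_0(\bC_j)=\Zp$, and $\deg$ maps $H_1(\bC_j)$ onto $\Zp$. The kernel is isomorphic to $X$ if $j=\infty$. If $j<\infty$, the kernel is finite and $H_2(\bC_j)=0$.
\end{lem}
\begin{proof}
The first sentence holds because $\kappa_0(B_0)=D'$ and every $(0,l)$ is a cycle.

Let $j=\infty$. The map $(y,l)\mapsto\lambda y+l$ sends the cycles of degree zero to $X$. It is surjective because $\lambda(B_0)+D^0=\mathcal E'$. If $\lambda y+l=0$, then $y=bx$ for some $x$, and $l=\kappa_1x$. So its kernel consists exactly of the boundaries.

For $n\leq j<\infty$, the same map identifies the kernel of $\deg$ with $X/\lambda(\omega_jB_0)=X/\omega_j\mathcal E'$, which is finite by \eqref{eqn:finite}. For $j<n$, finiteness follows because $\bC_j\otimes\Qp$ is a direct summand of $\bC_n\otimes\Qp$. Finally, for $j<\infty$ the Euler characteristic of $\bC_j$ over $\Zp$ is zero. So the torsion-free module $H_2(\bC_j)$ has rank zero.
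\end{proof}

\subsection{Models of finite level}
Write $D^{\leq m}$ and $D^{>m}$ for the sums of the $\Lambda_{e_i}$ with $e_i\leq m$ and with $e_i>m$. The complex $\bD^{\leq m}$ is a direct summand of $\bD/\omega_m$, so it maps to $\bC_m$.

\begin{defn}\label{defn:model}
Let $e\leq m\leq n$. A \textbf{model of level $m$} consists of:
\begin{enumerate}
\item a geometric $G_m$-extension $K_m/K$ of function fields over $\Fq$;
\item distinct places $v_i$ of $K$, for the indices with $e_i\leq m$, outside which $K_m/K$ is unramified, such that the decomposition and inertia groups of $v_i$ both have index $p^{e_i}$;
\item an isomorphism $\bC(K_m)\simeq\bC_m$ in the derived category of $\Lambda_m$-modules which matches the two maps from $\bD^{\leq m}$, up to an automorphism of the complex $\bD^{\leq m}$.
\end{enumerate}
In (3), we choose a place above each $v_i$ in order to identify $D^{\leq m}$ with a module of divisors, and we use the map $\iota$ of Proposition \ref{prop:triangle}. A \textbf{partial model of level $m$} is defined in the same way, using only the indices with $e_i<m$.
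\end{defn}

\begin{lem}\label{lem:places}
Every partial model of level $m$ extends to a model of level $m$.
\end{lem}
\begin{proof}
Let $e_i=m$. The $i$-th summand of $\bD$ has free terms over $\Lambda_m$ and zero differential. So a morphism from it to $\bC(K_m)$ is the same as a pair of classes in $H_0$ and $H_1$. The morphism to $\bC_m\simeq\bC(K_m)$ corresponds to a generator of $H_0=\Zp$ and a class $c_i\in\Pic(K_m)$. This class is not torsion, since $d_i\neq0$. Hence its degree is nonzero.

Let $d$ be a large integer with the same $p$-adic valuation as the degree of $c_i$. Then some unit multiple of $c_i$ is the image of a divisor class of degree $d$. By the Chebotarev density theorem, this divisor class contains $\gg q^d/d$ places of $K_m$. Only $O(q^{d/2})$ places of degree $d$ lie above places of $K$ which do not split completely. So the class contains a place above a new, completely split place $v_i$. By Proposition \ref{prop:triangle}(1), the two morphisms from the $i$-th summand agree after we scale its two terms by units.
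\end{proof}

\subsection{Assembling the layers}
All $e_i$ are at least $e$, so the terms of $\bC_e$ are free over $\Lambda_e$. By Lemma \ref{lem:target} and Proposition \ref{prop:unramified}, there is a partial model of level $e$ for every sufficiently large $q$. We fix such a $q$ and the resulting field $K$.

Suppose that we have a partial model of level $m\leq n$. Extend it to a model by Lemma \ref{lem:places}. Put $m'=m+1$ if $m<n$, and $m'=\infty$ if $m=n$. We apply \S\ref{sec:tools} and \S\ref{sec:ramified} with the nonempty set $S=\{v_i:e_i\leq m\}$ and the homomorphism $\rho\colon\Pi\to G_m$ defining $K_m$.

We first remove from $\bD$ the places that have not yet been chosen. The module $D^{>m}/\omega_{m'}$ is free over $\Lambda_{m'}$; it is zero if $m=n$. Let $\kappa''$ be the component of $\kappa$ modulo $\omega_{m'}$ in this module. The map $\kappa''_0$ is surjective, because $\kappa_0(B_0)=D'$ and $D^{\leq m}\neq0$. Hence
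\[
\bB':=\Big[B_1/\omega_{m'}\xrightarrow{\ (b,\kappa''_1)\ }\ker\kappa''_0\oplus D^{>m}/\omega_{m'}\Big]
\]
is a complex of free $\Lambda_{m'}$-modules. The remaining components of $\kappa$ give a chain map $\kappa'\colon\bB'\to\bD^{\leq m}$. Its cone is a subcomplex of $\bC_{m'}$, and the quotient is an acyclic complex of free modules. Therefore
\begin{equation}\label{eqn:Bprime}
\cone(\bB'/\omega_j\to\bD^{\leq m})\simeq\bC_j\qquad(m\leq j\leq m'),
\end{equation}
compatibly with the maps from $\bD^{\leq m}$.

Compare \eqref{eqn:Bprime} for $j=m$ with the triangle of Proposition \ref{prop:triangle}. Condition (3) of Definition \ref{defn:model} gives compatible isomorphisms on two of the three terms, and they extend to an isomorphism of triangles. Both $\bP_\rho$ and $\bB'/\omega_m$ have free terms. So we obtain a homotopy equivalence
\[
u\colon\bP_\rho\longrightarrow\bB'/\omega_m
\]
and an automorphism $\nu$ of $\bD^{\leq m}$ such that $\kappa'u$ is homotopic to $\nu\alpha$.

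For finite $j$ with $m<j\leq m'$, \eqref{eqn:Bprime} gives an exact sequence
\[
H_1(\bC_j)\longrightarrow H_0(\bB'/\omega_j)\longrightarrow D^{\leq m}.
\]
After tensoring with $\Qp$, the outer terms are killed by $\omega_m$, by Lemma \ref{lem:target}. As $\Qp[G_j]$ is semisimple, $\omega_mH_0(\bB'/\omega_j)$ is finite. So Theorem \ref{thm:lifting} applies.

We obtain a lift $\rho'\colon\Pi\to G_{m'}$ and a homotopy equivalence $u'\colon\bP_{\rho'}\to\bB'$ lifting $u$ up to homotopy. The extension $K_{m'}/K_m$ cut out by $\rho'$ is totally ramified above $S$, so $K_{m'}/K$ is geometric. The maps from $\bP_{\rho'}$ and from $\bB'$ to $\bD^{\leq m}$ both factor through reduction modulo $\omega_m$; for the first, this is Proposition \ref{prop:triangle}(2). Hence the homotopy at level $m$ pulls back, and $u'$ and $\nu$ induce a quasi-isomorphism
\begin{equation}\label{eqn:final}
\cone(\bP_{\rho'}\to\bD^{\leq m})\longrightarrow\bC_{m'}.
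\end{equation}
It is compatible with the maps from $\bD^{\leq m}$ up to $\nu$, and it remains a quasi-isomorphism modulo $\omega_m$.

If $m<n$, the left side of \eqref{eqn:final} is $\bC(K_{m+1})$. We then have a partial model of level $m+1$, and we repeat the construction.

If $m=n$, we have built a geometric $\Zp$-extension $K_\infty/K$ ramified exactly at $v_1,\dots,v_s$. By \eqref{eqn:limit}, the map \eqref{eqn:final} gives an isomorphism
\[
\varprojlim_j\Pic(K_j)\simeq H_1(\bC_\infty)
\]
compatible with an isomorphism $\Pic(K_n)\simeq H_1(\bC_n)$. On each side, take the preimage of the torsion subgroup at level $n$. On the left this is $X(K_\infty/K)$. On the right it is $X$, by Lemma \ref{lem:target}. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:pseudo}}\label{subsec:pseudo}
The numbers $b_j(X)=b_j(X^{\cyc})$ are invariant under pseudo-isomorphism. For a divisor lattice, we have
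\[
b_0=s-1,\qquad b_j=\#\{i:e_i\geq j\}\quad(j\geq1).
\]
So the inequalities are necessary.

Conversely, assume that they hold. We may divide $X$ by its maximal finite submodule, so that $X^{\cyc}$ is free over $\Zp$. Choose a divisor lattice $D^0$ with the same numbers $b_j$. Then $X^{\cyc}$ embeds in $D^0$ with finite index. Let $X'$ be the pushout of $X\leftarrow X^{\cyc}\to D^0$. It contains $X$ with finite index. Suppose that $x\in X$ and $l\in D^0$, and that some $\omega_j$ kills $x+l$. For $j$ large, $\omega_j$ kills $l$, and hence also $x$. So $(X')^{\cyc}=D^0$, and $X'$ is an Iwasawa module by Theorem \ref{thm:main}.

For the last assertion, note that $\Phi_j$ divides the characteristic ideal of $X$ exactly when $b_j(X)>0$. This gives necessity. For sufficiency, apply the first assertion to $\Lambda/f$, for which every $b_j$ is $0$ or $1$.\qed

\appendix
\section{Lemmas on modules and complexes}\label{sec:appendix}
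All modules in this appendix are finitely generated.

\begin{lem}\label{lem:square}
A torsion $\Lambda$-module without nonzero finite submodules is the cokernel of an injective endomorphism of a free module.
\end{lem}
\begin{proof}
This is well known. The projective dimension is at most one by the Auslander--Buchsbaum formula, and the two ranks in a free resolution agree because the module is torsion. See, for instance, \cite[Appendix A]{KK}.
\end{proof}

\begin{lem}\label{lem:homotopy}
Let $R$ be a local ring and $I$ a proper ideal. Let $\bP$ and $\bB$ be two-term complexes of free modules over $R/I$ and $R$, and let $u\colon\bP\to\bB/I$ be a homotopy equivalence. There are a two-term complex $\widetilde\bB$ of free $R$-modules with $\widetilde\bB/I=\bP$ and a homotopy equivalence $\widetilde\bB\to\bB$ whose reduction is homotopic to $u$.
\end{lem}
\begin{proof}
Write each of $\bP$ and $\bB$ as the direct sum of a contractible complex and a minimal complex, that is, one whose differential vanishes modulo the maximal ideal. The component $\bP^{\min}\to\bB^{\min}/I$ of $u$ is a homotopy equivalence of minimal complexes. It is therefore bijective modulo the maximal ideal, and so is an isomorphism. Take for $\widetilde\bB$ the direct sum of $\bB^{\min}$ and a contractible lift of the contractible part of $\bP$.
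\end{proof}

\begin{lem}\label{lem:perfect}
Let $G$ be a finite $p$-group. A perfect complex $\bC$ of $\Zp[G]$-modules with $H_0(\bC)=\Zp$ and $H_i(\bC)=0$ for $i\neq0,1$ is determined, up to isomorphism in the derived category, by the module $M=H_1(\bC)$.
\end{lem}
\begin{proof}
The triangle $M[1]\to\bC\to\Zp\to M[2]$ is determined by a class in $H^2(G,M)$. The Tate cohomology of a perfect complex vanishes. So cup product with this class is an isomorphism $\widehat H^0(G,\Zp)\to H^2(G,M)$. Thus $H^2(G,M)$ is cyclic and the class generates it. Any two generators differ by an element of $\Zp^\times$, which acts on $M$ as an automorphism.
\end{proof}

\end{document}
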